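\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\scrA}{\mathscr{A}}
\newcommand{\scrE}{\mathscr{E}}
\newcommand{\scrF}{\mathscr{F}}
\newcommand{\scrI}{\mathscr{I}}
\newcommand{\scrL}{\mathscr{L}}
\newcommand{\ep}{\varepsilon}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\height}{ht}

\newtheorem{thm}{Theorem}[section]
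\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{condition}[thm]{Condition}
\numberwithin{equation}{section}

\begin{document}

\title[Counting with arbitrary heights]{Counting integral points on some homogeneous varieties with arbitrary heights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a semisimple group over $\Q$ and $H$ a semisimple subgroup with finite centralizer. We translate the integral points of $G/H$ at random and count those that land in an arbitrary Borel set. When $H$ is maximal, the count equals the volume up to a power saving, whatever the shape or the diameter of the set. This gives analogues for $G/H$ of the theorems of Rogers and Schmidt on random lattices. When there are intermediate subgroups, focusing is the only obstruction to the asymptotic. The proof combines property $(\tau)$ with an entropy argument at several primes and does not use measure classification.
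\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\bG$ be a connected, simply connected, semisimple group over $\Q$ with no $\Q$-factor that is compact over $\R$. Let $\bG$ act linearly on a $\Q$-vector space, and let $v_0$ be a rational vector with connected reductive stabilizer $\bH\neq\bG$. We write $G$ and $H$ for the real points, so that $Gv_0=G/H$. Fix a nonempty compact open set $\calK\subset\bG(\A_f)/\bH(\A_f)$ and put
\[
\calO:=\bG(\Q)v_0\cap\calK .
\]
The integral points of a closed orbit form a finite union of such sets, for various $v_0$ \cite{BHC62}. Let $K_f\subset\bG(\A_f)$ be a compact open subgroup preserving $\calK$, let $\Gamma:=\bG(\Q)\cap K_f$, and give $G/\Gamma$ its invariant probability measure. For a Borel set $A\subset G/H$ and a Borel function $\phi\geq0$ on $G/H$, define
\[
N_A(g):=|g\calO\cap A|,\qquad N_\phi(g):=\sum_{x\in\calO}\phi(gx).
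\]
If $\bH$ has no nontrivial $\Q$-characters, then $\mu(A):=\int_{G/\Gamma}N_A$ is an invariant Radon measure on $G/H$; see \cite{BR95} for its expression by local densities. The counting problem asks for which sets $A$ the number $N_A$ is close to $\mu(A)$.

Following \cite{DRS93,EM93}, Eskin, Mozes and Shah gave an answer for Euclidean balls \cite[Theorem 1.11]{EMS96}.

\begin{thm}
Suppose that $\bH$ is a maximal proper connected $\Q$-subgroup and has no nontrivial $\Q$-characters. If $B_R\subset G/H$ is cut out by the Euclidean ball of radius $R$, then $|\calO\cap B_R|\sim\mu(B_R)$.
\end{thm}

Zhang \cite{Zha20,Zha24} allowed finitely many intermediate subgroups. He obtained the asymptotic up to a constant for heights that come from equivariant compactifications, and pointed out in \cite{Zha20} that other heights, even weighted Euclidean norms, are out of reach of the method. Their balls can be thin, and an arbitrarily small element of $G$ can move most of a large ball off itself. Effective equidistribution \cite{EMV09,EMMV20,ELMW25} and ergodic theorems \cite{GN12} also require the sets to be regular at some scale. Even for small round targets, the spectral approach of \cite{GGN18} reaches the scale predicted by the volume only under a temperedness condition.

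In the geometry of numbers no regularity is needed, provided that the lattice is random. This is due to Rogers \cite{Rog55} and Schmidt \cite{Sch60}.

\begin{thm}\label{thmRS}
Let $n\geq3$. For every Borel set $A\subset\R^n\setminus\{0\}$ of finite volume, the variance of $|g\Z^n\cap A|$ over $\SL_n(\R)/\SL_n(\Z)$ is $O(\Vol A)$. Along any increasing family of such sets with unbounded volume, the count is $\Vol A+O_{g,\ep}((\Vol A)^{1/2+\ep})$ for almost every $g$.
\end{thm}

One consequence is the random Minkowski theorem of Athreya and Margulis \cite{AM09}. There are versions for symplectic lattices and light cones \cite{KY21,KY22}, and related results for flag varieties \cite{Pfi25,PY26}. In all these cases the stabilizer contains a horospherical subgroup, and the counting function is an incomplete Eisenstein series.

In this paper we prove a theorem of this kind for affine homogeneous varieties. We assume the following throughout.

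\begin{condition}\label{cond}
$\bH$ is connected and semisimple, and its centralizer in $\bG$ is finite.
\end{condition}

The set $\scrI$ of connected $\Q$-groups $\bL$ with $\bH\subset\bL\subset\bG$ is then finite. Fix an invariant measure on each $G/L$, and let $\phi_{\bL}$ be the density of the push-forward of $\phi\,d\mu$ to $G/L$.

\begin{thm}\label{thmMain}
There exist $r>1$ and $0<\theta<1$ such that, for every integrable $\phi\geq0$ on $G/H$,
\[
\norm{N_\phi-\mu(\phi)}_{L^r(G/\Gamma)}\ll \Delta(\phi)+\Delta(\phi)^{\theta}\mu(\phi)^{1-\theta},
\qquad
\Delta(\phi):=\sum_{\bL\in\scrI\setminus\{\bG\}}\norm{\phi_{\bL}}_{L^r(G/L)} .
\]
The implied constant does not depend on $\phi$.
\end{thm}

When $\bH$ is maximal, $\Delta(1_A)$ is a constant times $\mu(A)^{1/r}$, so only the volume of $A$ matters.

\begin{coro}\label{coroMax}
Suppose also that $\bH$ is a maximal proper connected $\Q$-subgroup. There is $\delta>0$ with the following properties.
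\begin{enumerate}
\item For every Borel set $A$ with $1\leq\mu(A)<\infty$,
\[
\int_{G/\Gamma}|N_A(g)-\mu(A)|\,dg\ll\mu(A)^{1-\delta}.
\]
In particular $g\calO$ misses $A$ with probability $O(\mu(A)^{-\delta})$.
\item Let $\height:G/H\to[0,\infty)$ be any Borel function whose sublevel sets $B_R:=\{\height\leq R\}$ have finite measure. For almost every $g$, as $R\to\infty$,
\[
|\{x\in\calO:\height(gx)\leq R\}|=\mu(B_R)+O_g\big(\mu(B_R)^{1-\delta}\big).
\]
\item For every Borel set $A$, the set $g\calO\cap A$ is almost surely finite if $\mu(A)<\infty$, and almost surely infinite otherwise.
\end{enumerate}
\end{coro}

This applies to indefinite affine quadrics in at least four variables, to symmetric matrices of size at least three with given nonzero determinant, and to alternating matrices of size at least four with given nonzero Pfaffian. It also applies to the group variety $(\bG_0\times\bG_0)/\bG_0$ with $\bG_0$ almost $\Q$-simple. There it says that, for a congruence lattice $\Gamma_0$, any Borel set of large volume in $G_0$ contains the expected number of points of $g_1\Gamma_0g_2^{-1}$ for most $(g_1,g_2)$.

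In the presence of intermediate subgroups we get an exact criterion. Let $A_n\subset G/H$ be Borel sets of finite positive measure. We say that $(A_n)$ \textbf{focuses} if there are $\bL\in\scrI\setminus\{\bG\}$ and Borel sets $E_n\subset G/L$ of bounded measure such that
\[
\limsup_{n\to\infty}\frac{\mu(\{gH\in A_n: gL\in E_n\})}{\mu(A_n)}>0 .
\]
For $\bL=\bH$ this just means that $\mu(A_n)$ does not tend to infinity. The notion does not depend on $\calK$.

\begin{thm}\label{thmFocus}
The following are equivalent.
\begin{enumerate}
\item For every choice of $\calK$, the ratio $N_{A_n}/\mu(A_n)$ tends to $1$ in measure.
\item The sequence $(A_n)$ does not focus.
\end{enumerate}
\end{thm}

Some comments on the scope of these results follow.

\begin{itemize}
\item Exceptional $g$ cannot be avoided, even for algebraic heights. On the group variety $\SL_2$ take $\height(x)^2=\norm{x}^2+x_{12}^2\norm{x}^{10}$. The ball $B_R$ has volume $O(R^{1/2})$, but it contains $\gg R$ integral points with $x_{12}=0$.
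\item Some hypothesis on the centralizer is needed. Suppose that $\bH$ is trivial and $\calO=\Gamma$. Let $A=UB$, with $U$ a small neighborhood of the identity and $B\subset\Gamma$ any finite set. Then $N_A$ vanishes outside $U\Gamma/\Gamma$.
\item Condition \ref{cond} excludes stabilizers with a central torus, which are allowed in \cite{Zha20}. Our proof needs a spectral gap for $\bH$ and does not treat them. We need no hypothesis on real connected components.
\item Behind Theorem \ref{thmMain} is Theorem \ref{thmMoment}, which determines the $L^r$-norm of the counting function up to a constant. It allows arbitrary measurable conditions at any finite set of places.
\item The exponent $r$ comes from a compactness argument, and we give no numerical value for it.
\end{itemize}

Here is the idea of the proof. We keep track of the $p$-adic positions of the points being counted. Seen from a typical one of them, the others define a random measure on $\bG(\Q_p)/\bH(\Q_p)$. An entropy argument finds another prime $q$ at which further congruence conditions hardly change this measure. As a random variable, the measure is then almost invariant under $\bH(\Q_q)$. By property $(\tau)$ for $\bH$ it is almost deterministic, and so it is almost preserved by the $p$-adic stabilizer of the chosen point. The same holds for a second typical point. Unless the points accumulate on an orbit of an intermediate group, the two stabilizers generate $\bG$. A rescaling argument shows that they still do so in the limit, and this is why no bound on the heights of the points is needed. Property $(\tau)$ for $\bG$ then bounds the count.

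Several ingredients have precedents. The passage from almost invariance to equidistribution by a spectral gap is as in Einsiedler--Margulis--Venkatesh \cite{EMV09}. The invariance of conditional measures at one place under the group at another underlies the product lemmas of \cite{EK03,Lin06}. Our entropy step is a form of the pinning lemma \cite{Mon08,RT12}, and is close in spirit to Tao's entropy decrement argument \cite{Tao16}.

\subsection*{Outline}
Section \ref{secCount} reduces the results above to one inequality, Proposition \ref{propKey}. Section \ref{secLocal} is local and contains the rescaling argument. Section \ref{secPrimes} produces the almost invariance. The two are combined in Section \ref{secEnd}.

\section{Moments and counting}\label{secCount}

\subsection{Convention}
Except when we prove the statements of the introduction, $\bG$ is any connected semisimple $\Q$-group and $\bH$ satisfies Condition \ref{cond}. Over any field of characteristic zero there are finitely many connected groups between $\bH$ and $\bG$, and they are semisimple \cite[Section 3.4 and Appendix A]{EMV09}. Their centralizers are finite, so each has finite index in its normalizer.

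For a connected semisimple $\Q$-group $\bM$, write $M_v:=\bM(\Q_v)$ and $[\bM]:=\bM(\A)/\bM(\Q)$. Haar measure is normalized so that $[\bM]$ has mass one, and quotients carry the quotient measures. The images of the simply connected cover are denoted by $M_v^+$ and $\bM(\A)^+$. For $u\in L^2([\bM])$, let $u^+$ be its projection to the $\bM(\A)^+$-invariant functions. The identity coset modulo $\bH$ is always written $o$.

We use property $(\tau)$ in the following form.

\begin{thm}\label{thmTau}
Let $\bN\subset\bM$ be connected semisimple $\Q$-groups, both split at the prime $v$, and suppose that $\bN$ has finite centralizer in $\bM$. There is a probability measure on $N_v^+$, with compact symmetric support $\Sigma$, whose averaging operator has norm at most $1/2$ on $\{u\in L^2([\bM]):u^+=0\}$. In particular
\begin{equation}\label{eqGap}
\norm{u-u^+}_2\leq2\sup_{h\in\Sigma}\norm{hu-u}_2\qquad(u\in L^2([\bM])).
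\end{equation}
\end{thm}

Indeed, by \cite{Clo03} (see also \cite[Theorem 1.11]{GMO08} and \cite[Section 4]{EMMV20}), the space $\{u^+=0\}$ is a finite sum of subrepresentations, each of which has a tensor power that is tempered for some simple factor of $M_v^+$. The image of $N_v^+$ in that factor is closed and non-amenable. So $N_v^+$ has no almost invariant vectors. One takes a high convolution power of the normalized Haar measure on a compact open symmetric generating set containing the identity.

\subsection{Counting follows from a moment estimate}
For $f\geq0$ on $\bG(\A)/\bH(\A)$ and $\bL\in\scrI$, put
\[
\widehat f(g):=\sum_{\gamma\in\bG(\Q)/\bH(\Q)}f(g\gamma),\qquad
f_{\bL}(g):=\int_{\bL(\A)/\bH(\A)}f(gl)\,dl .
\]
These are functions on $[\bG]$ and on $\bG(\A)/\bL(\A)$ respectively. Note that $f_{\bH}=f$, and that $f_{\bG}$ is the number $\int f=\int\widehat f$.

Fix a finite set of places $S\ni\infty$ and a compact open subgroup $K=\prod_{v\notin S}K_v$ of $\bG(\A^S)$, where $\A^S$ denotes the adeles outside $S$. Write $G_S:=\prod_{v\in S}G_v$. We call $f$ \textbf{standard} if $f=f_S\otimes1_{Ko}$, where $f_S\geq0$ is any Borel function on $G_S/H_S$.

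\begin{thm}\label{thmMoment}
There are $r_0\in(1,2]$ and $c>0$ such that, for $1<r\leq r_0$ and every standard $f$,
\[
\max_{\bL\in\scrI}\norm{f_{\bL}}_r\leq\|\widehat f\|_r\leq c\max_{\bL\in\scrI}\norm{f_{\bL}}_r .
\]
\end{thm}

\begin{proof}[Proof of Theorem \ref{thmMain} assuming Theorem \ref{thmMoment}]
Put $f:=\phi\otimes1_{\calK}$. It is standard for suitable $S$ and $K$ that depend only on $\calK$. By strong approximation $K_f\backslash[\bG]=G/\Gamma$, and $\widehat f=N_\phi$. Also $\int f=\mu(\phi)$ and $\norm{f_{\bL}}_r\ll\norm{\phi_{\bL}}_r$.

Choose a prime $\ell\notin S$ at which $\bG$ and $\bH$ split. Let $r$ be the exponent $r_0$ for the set $S\cup\{\ell\}$. Apply Theorem \ref{thmTau} to $\bH\subset\bG$ at $\ell$, and call the averaging operator $T$. Since $\bG$ is simply connected, $u^+=\int u$. By the Riesz--Thorin theorem,
\[
\Big\|T^ku-\int u\Big\|_r\leq2^{1-ak}\norm{u}_r,\qquad a:=2-2/r .
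\]

For $k\geq0$ choose an open subgroup $J_k\subset K_\ell$ with $hJ_kh^{-1}\subset K_\ell$ for all $h\in\Sigma^k$. A congruence subgroup of level $\ell^{O(k+1)}$ will do, so we may assume $[K_\ell:J_k]\leq b^{k+1}$ for a constant $b\geq4$. Define $f_k$ by replacing the factor $1_{K_\ell o}$ of $f$ by the multiple of $1_{J_ko}$ that has the same integral. Then $f_k\leq b^{k+1}f$.

For $h\in\Sigma^k$ we have $hJ_ko=hJ_kh^{-1}o\subset K_\ell o$, so the $K_\ell$-average of $hf_k$ is $f$. Hence $\widehat f$ is the $K_\ell$-average of $T^k\widehat{f_k}$. Theorem \ref{thmMoment} for $f_k$ gives
\[
\norm{N_\phi-\mu(\phi)}_r\ll2^{-ak}\big(\mu(\phi)+b^k\Delta(\phi)\big).
\]
Take $k=0$ if $\Delta(\phi)\geq\mu(\phi)$, and $b^k\asymp\mu(\phi)/\Delta(\phi)$ otherwise.
\end{proof}

\begin{proof}[Proof of Corollary \ref{coroMax}]
Part (1) is Theorem \ref{thmMain} for $\phi=1_A$, with $\delta=\theta(1-1/r)$. The first half of (3) holds because $\int N_A=\mu(A)$. The second half follows from (1), applied to subsets of large finite measure.

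For (2) we may assume that $\mu(B_R)\to\infty$. Fix $b>2/\delta$. Let $A_j^-$ and $A_j^+$ be the intersection and the union of those $B_R$ whose measure lies in $[j^b,(j+1)^b)$, if there are any. Their measures lie in $[j^b,(j+1)^b]$. By (1), the inequality $|N_{A_j^\pm}-\mu(A_j^\pm)|\leq j^{b(1-\delta/2)}$ fails with probability $O(j^{-b\delta/2})$. So it holds almost surely for all large $j$. Since $A_j^-\subset B_R\subset A_j^+$, we get (2) with $1/b$ in place of $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmFocus}]
Put $\phi_n:=1_{A_n}/\mu(A_n)$. As $N_{\phi_n}\geq0$ has mean one, convergence to $1$ in measure and in $L^1$ are equivalent.

Assume (2) and let $\eta>0$. For $\bL\neq\bG$ the set $\{(\phi_n)_{\bL}>\eta\}$ has measure at most $1/\eta$. Define $\phi_n'$ by setting $\phi_n$ to zero above all these sets. Then $\mu(\phi_n-\phi_n')\to0$ by (2). Also $(\phi'_n)_{\bL}\leq\eta$, so $\Delta(\phi_n')\ll\eta^{1-1/r}$. Apply Theorem \ref{thmMain} to $\phi_n'$ and let $\eta\to0$. This gives (1).

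Conversely, suppose that for infinitely many $n$ a proportion at least $c>0$ of $A_n$ lies above $E_n\subset G/L$, where $\bL\neq\bG$ and the $E_n$ have bounded measure. Take $\calK=K_fo$. Let $Y_n$ be the set of $g\Gamma$ for which $g\calO$ has a point above $E_n$. Unfolding on $\bG/\bL$ bounds the measure of $Y_n$ by the volume of $E_n\times K_f\bL(\A_f)/\bL(\A_f)$. This is less than $c/2$ for all $n$ if $K_f$ is small enough. But $\int_{Y_n}N_{\phi_n}\geq c$ infinitely often, so (1) fails.
\end{proof}

\subsection{A reformulation}
The points of one rational $\bL$-orbit contribute to $\widehat f$ the amount
\[
\Phi_{\bL}(g):=\sum_{\gamma\in\bL(\Q)/\bH(\Q)}f(g\gamma).
\]
Thus $\widehat f(g)=\sum_{\beta\in\bG(\Q)/\bL(\Q)}\Phi_{\bL}(g\beta)$. Put
\begin{equation}\label{eqIL}
I_{\bL}:=\int_{[\bG]}\sum_{\beta\in\bG(\Q)/\bL(\Q)}\Phi_{\bL}(g\beta)^r\,dg
=\int_{\bG(\A)/\bL(\A)}\int_{[\bL]}\Phi_{\bL}(gl)^r\,dl\,dg .
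\end{equation}

\begin{prop}\label{propKey}
Let $\bH\neq\bG$. There are $r_0\in(1,2]$ and $c>0$ such that, for $1<r\leq r_0$ and every standard $f$,
\[
\int_{[\bG]}\widehat f^{\,r}\leq c\Big(\Big(\int f\Big)^r+\sum_{\bL\in\scrI\setminus\{\bG\}}I_{\bL}\Big).
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{thmMoment} assuming Proposition \ref{propKey}]
We have $\int\widehat f^{\,r}\geq I_{\bL}\geq\norm{f_{\bL}}_r^r$, the last step by Jensen's inequality on $[\bL]$. This is the lower bound.

For the upper bound we use induction on $\dim\bG$; the case $\bG=\bH$ is trivial. Let $\bL\neq\bG$. If the inner integral in \eqref{eqIL} is nonzero, the coset $g\bL(\A)$ has a representative $g$ whose part outside $S$ lies in $K$. Then $l\mapsto f(gl)$ is standard for $\bH\subset\bL$ and the group $K\cap\bL(\A^S)$, and its transform is $l\mapsto\Phi_{\bL}(gl)$. Apply the induction hypothesis to it and integrate over $g$. This gives $I_{\bL}\ll\sum_{\bL'\in\scrI,\,\bL'\subset\bL}\norm{f_{\bL'}}_r^r$ for $r$ close to $1$.
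\end{proof}

The rest of the paper proves Proposition \ref{propKey}.

\section{Almost invariant measures at one prime}\label{secLocal}

\subsection{Convention}
Fix a prime $p\notin S$ at which $\bG$ and $\bH$ split. Put $X:=G_p/H_p$ and $C:=K_po$. Let $\scrL$ be the finite set of connected $\Q_p$-groups between $\bH$ and $\bG$.

The group $G_p$ acts by conjugation on $V:=\End(\Lie G_p)$. We give $V$ the sup norm of a $K_p$-stable lattice. Points, and $V$ itself, count as balls. For $\bL\in\scrL$, let $e_{\bL}\in V$ be the projection onto $\Lie\bL$ that is orthogonal for the Killing form. Its stabilizer is the normalizer of $\bL$. So $\pi_{\bL}(go):=ge_{\bL}$ defines an equivariant map $X\to V$.

Exhaust $G_p$ by compact $K_p$-bi-invariant sets $K_p\subset G(1)\subset G(2)\subset\cdots$. Put $U_s:=G(s)C$ and
\[
\scrE_s:=\{gC\cap\pi_{\bL}^{-1}(B):\ g\in G(s),\ \bL\in\scrL,\ B\subset V\text{ a ball}\}.
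\]
For a signed measure $m$ put $\norm m_s:=\sup_{E\in\scrE_s}|m(E)|$. This seminorm is $K_p$-invariant, and it involves balls of every radius. If $g$ stays in a compact set, then $g^{-1}B$ is a disjoint union of boundedly many balls. Hence, for some $s'$,
\begin{equation}\label{eqMove}
\norm{g_*m}_s\ll\norm m_{s'}\quad\text{uniformly for such }g.
\end{equation}

\subsection{Finitely many test sets}
Near a given measure, the seminorm is controlled by boundedly many sets.

\begin{lem}\label{lemTest}
For all $s$ and $\eta>0$ there is $R$ with the following property. To every probability measure $\lambda$ on $U_s$ one can measurably attach $E_1,\dots,E_R\in\scrE_s$ such that, for every probability measure $\lambda'$ on $U_s$,
\[
\norm{\lambda'-\lambda}_s\leq\eta+2\max_j|\lambda'(E_j)-\lambda(E_j)| .
\]
\end{lem}

\begin{proof}
There are finitely many pairs $(gC,\bL)$, and we treat them one at a time. Let $\rho$ be the image of $\lambda|_{gC}$ under $\pi_{\bL}$. Order $V$ lexicographically by $p$-adic digits, so that balls are intervals. The quantiles of $\rho$ give a nonempty set $Z$ of $O(1+1/\eta)$ points such that every interval missing $Z$ has mass at most $\eta/2$. So a ball, or a difference of two nested balls, has mass at most $\eta$ if it misses $Z$.

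For a ball $B$ meeting $Z$, let $B^-$ and $B^+$ be the smallest and the largest ball that have the same intersection with $Z$. List all the balls $B^\pm$, together with the maximal proper sub-balls of the $B^-$. This list has $O(|Z|)$ members.

If $B$ meets $Z$, then $B^-\subset B\subset B^+$ and $\rho(B^+\setminus B^-)\leq\eta$. If $B$ misses $Z$, let $B_1$ be the smallest ball that contains $B$ and meets $Z$. When $B_1=B_1^-$, the ball $B$ lies in a maximal proper sub-ball of $B_1^-$ that misses $Z$. Otherwise $B\subset B_1^+\setminus B_1^-$, which also misses $Z$. In each case the required bound for $B$ follows, with the listed balls as test sets.
\end{proof}

\subsection{Invariance under two stabilizers}
Fix a countable dense subgroup $H_0\subset H_p^+$. Let $m_n$ be Radon measures on $X$ with $m_n(C)=1$. We call $(m_n)$ \textbf{almost invariant} if, for every $s$ and every $h\in H_0$,
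\[
\sup_nm_n(U_s)<\infty\qquad\text{and}\qquad\norm{h_*m_n-m_n(h^{-1}C)\,m_n}_s\to0 .
\]

\begin{prop}\label{propLocal}
Let $\kappa_n\in K_p$ and $\eta>0$. Assume that
\begin{enumerate}
\item[(a)] both $(m_n)$ and $((\kappa_n^{-1})_*m_n)$ are almost invariant;
\item[(b)] for every $n$, the groups $\bH$ and $\kappa_n\bH\kappa_n^{-1}$ generate $\bG$;
\item[(c)] for every $n$ and all $\bL,\bL'\in\scrL$,
\[
m_n\big(\{z\in C:|\pi_{\bL'}(z)-e_{\bL}|\leq|\pi_{\bL'}(\kappa_no)-e_{\bL}|\}\big)\geq\eta .
\]
\end{enumerate}
Then $m_n(gC)\to1$ for every $g\in G_p^+$.
\end{prop}

\begin{proof}
It suffices to prove this along a subsequence of any given subsequence. So we may assume that $\kappa_n\to\kappa$, and that $\chi(h):=\lim m_n(h^{-1}C)$ exists for all $h\in H_0$. By \eqref{eqMove}, $\chi$ is a homomorphism to $\R_{>0}$. It is therefore trivial on the commutator subgroup $H_1$ of $H_0$. This subgroup is dense in $H_p^+$, because $H_p^+$ is perfect. We argue in the same way for $(\kappa_n^{-1})_*m_n$.

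By a \emph{word} we mean a sequence of the form
\[
g_n=h_1(\kappa_nh_2\kappa_n^{-1})h_3(\kappa_nh_4\kappa_n^{-1})\cdots,
\]
with finitely many letters $h_i\in H_p^+$ that do not depend on $n$. If the letters lie in $H_1$, then (a) and \eqref{eqMove} give
\begin{equation}\label{eqWord}
\sup_{E\in\scrE_s}|m_n(g_nE)-m_n(E)|\to0\quad\text{for every }s .
\end{equation}

We use the following standard fact. If two connected $\Q_p$-groups generate $\bM$, then any open subgroups of their $\Q_p$-points generate an open subgroup of $\bM(\Q_p)$. Indeed, a long enough product map is dominant, hence submersive at some point of any Zariski dense set.

\smallskip
\textit{Step 1, the groups $\bH$ and $\kappa\bH\kappa^{-1}$ generate $\bG$.}\\
Suppose that they generate $\bL\neq\bG$. Put $\bL':=\kappa^{-1}\bL\kappa\in\scrL$, and
\[
e:=e_{\bL},\qquad e_n:=\kappa_ne_{\bL'}=\kappa_n\kappa^{-1}e .
\]
Then $e_n\to e$. Moreover $e_n\neq e$, since otherwise $\bL=\kappa_n\bL'\kappa_n^{-1}$ would contain both groups in (b). Write $e_n=e+t_nv_n$ with $t_n\in\Q_p$ and $|v_n|=1$. We may assume that $v_n\to v$. The nonzero vector $v$ lies in the tangent space $V_1\cong\Lie\bG/\Lie\bL$ of the orbit of $e$. By Condition \ref{cond} and complete reducibility, neither $\bH$ nor $\kappa\bH\kappa^{-1}$ fixes a nonzero vector of $V_1$.

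Write the points of $V$ as $e+t_nu$. In the coordinate $u$, the action of $G_p$ is given by the homomorphism
\[
\alpha_n:G_p\to G_p\ltimes V,\qquad\alpha_n(g)u=gu+t_n^{-1}(ge-e).
\]
An element $h\in H_p^+$ fixes $e$, and $\kappa_nh\kappa_n^{-1}$ fixes $e_n$. Hence
\[
\alpha_n(h)u=hu,\qquad\alpha_n(\kappa_nh\kappa_n^{-1})u\to v+\kappa h\kappa^{-1}(u-v).
\]
So for every word, $\alpha_n(g_n)$ converges to the corresponding product in two subgroups of $\bL\ltimes V_1$. The first is $\bH$, and the second is the conjugate of $\kappa\bH\kappa^{-1}$ by the translation $v$.

Let $\bM$ be the algebraic group generated by these two subgroups. It maps onto $\bL$. If $\bM\cap V_1$ were trivial, then $\bM$ would be semisimple and would fix a point of $V_1$. But the first subgroup fixes only $0$, and the second only $v$. Thus $\bM\cap V_1$ is a nonzero subspace.

By the fact above, the limits of words include a nonzero translation, and hence all its $H_p^+$-conjugates. These translations are unbounded, since $H_p^+$ is generated by unipotent one-parameter subgroups and fixes no nonzero vector of $V_1$. Fix $N>1/\eta$ and choose $N$ of them at mutual distances greater than $1$. Approximating the letters, we get words $g_n^{(1)},\dots,g_n^{(N)}$ with letters in $H_1$ such that, for large $n$,
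\begin{itemize}
\item every $g_n^{(i)}$ lies in $K_p$;
\item the points $\alpha_n(g_n^{(i)})0$ are at mutual distances greater than $1$.
\end{itemize}

Let $B_n$ be the ball of radius $|t_n|$ about $e$, and let $E_n:=C\cap\pi_{\bL'}^{-1}(B_n)$. The balls $g_n^{(i)}B_n$ are disjoint, so the sets $g_n^{(i)}E_n$ are disjoint subsets of $C$. By (c) and \eqref{eqWord}, each has mass at least $\eta-o(1)$. This contradicts $m_n(C)=1$.

\smallskip
\textit{Step 2, completing the proof.}\\
By Step 1 the limits of words form an open subgroup of $G_p$, and it contains $H_p^+$. The image of $\bH$ in every simple factor of $\bG$ is nontrivial. So a generic cocharacter of the simply connected cover of $\bH$, evaluated at $p$, gives an element $a\in H_p^+$ that defines a proper parabolic subgroup in every factor. An open subgroup containing $a$ contains the two unipotent radicals contracted by $a$ and by $a^{-1}$, and these generate $G_p^+$.

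Given $g\in G_p^+$, there is therefore a word with letters in $H_1$ whose limit lies in $gK_p$. Then $g_nC=gC$ for large $n$, and \eqref{eqWord} with $E=C$ gives the result.
\end{proof}

\section{Invariance from the other primes}\label{secPrimes}

\subsection{Convention}
In this section $f$ is standard with $0<\int f<\infty$, and $\Lambda>0$ and $0<\ep\leq1$ are parameters. No constant will depend on $f$, $\Lambda$ or $\ep$. Put
\[
F:=\widehat f,\qquad w:=\min(F,\Lambda)^{\ep},\qquad W:=\int_{[\bG]}wF .
\]
The functions $F$ and $w$ are $K$-invariant, and $0<W<\infty$.

Write $K=K_p\times K'$ and $g=(g_S,g_p,g')$. For a compact open subgroup $J$ of $\bG(\A^{S\cup\{p\}})$, let $|J|$ be the volume of $Jo$ divided by that of $K'o$. For $y=g\bG(\Q)$ define a measure on $X$ by
\[
\nu_J(y):=\frac1{|J|}\sum_{\gamma\in\bG(\Q)/\bH(\Q)}f_S(g_S\gamma)\,1_{Jo}(g'\gamma o)\,\delta_{g_p\gamma o}.
\]
It is locally finite for almost every $y$. For $a\in G_p$, $h\in\bH(\A^{S\cup\{p\}})$ and an open subgroup $J'\subset J$, the definition gives
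\begin{equation}\label{eqNu}
\nu_J(ay)=a_*\nu_J(y),\qquad\nu_J(hy)=\nu_{h^{-1}Jh}(y),\qquad\nu_J(y)=\int_J\nu_{J'}(jy)\,dj,
\end{equation}
where $dj$ has mass one. Put $F_J:=\nu_J(C)$, so that $F_{K'}=F$. Where $F_J>0$, put $m_J:=\nu_J/F_J$.

\subsection{The view from a typical point}
Let
\[
\Omega:=(G_S\times\bH(\A^S))/\bH(\Q)\subset\bG(\A)/\bH(\Q).
\]
Functions on $[\bG]$ are evaluated on $\Omega$ through the projection. A Borel section identifies $\Omega$ with $(G_S/H_S)\times[\bH]$, where $\bH(\A^S)$ acts on the second factor. Let $\bbP_0$ be the probability measure with density proportional to $f_S$. It is $\bH(\A^S)$-invariant. Let $\bbP$ be the probability measure proportional to $w\bbP_0$, and let $\E$ be its expectation. Every $F_J$ is almost surely positive on $\Omega$, because of the term $\gamma=1$.

Let $K^*\subset K$ be an open subgroup, and let $f^*$ be the multiple of $f_S\otimes1_{K^*o}$ with the same integral as $f$. If $k\in K^*$ is uniform and $\omega$ is independent with law $\bbP$, then $k\omega$ has law $W^{-1}wf^*\,dg$ on $\bG(\A)/\bH(\Q)$. By unfolding, this means the following.
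\begin{itemize}
\item[($*$)] The image $y=g\bG(\Q)$ of $k\omega$ has law $W^{-1}w\widehat{f^*}\,dy$. Given $y$, the point $k\omega$ equals $g\gamma\bH(\Q)$ with probability $f^*(g\gamma)/\widehat{f^*}(y)$.
\end{itemize}
For $K^*=K_p\times J$ we have $\widehat{f^*}=F_J$.

\begin{lem}\label{lemBasic}
\begin{enumerate}
\item There are constants $c_s$ such that $\E\,m_J(U_s)\leq c_s$ for every open subgroup $J\subset K'$.
\item The total variation of $h_*\bbP-\bbP$ is $O(\ep)$, uniformly for $h$ in a compact subset of $\bH(\A^S)$.
\end{enumerate}
\end{lem}

\begin{proof}
By ($*$) and \eqref{eqNu},
\[
W\,\E\,m_J(U_s)\leq\int w\,\nu_J(U_s)=\int w\,\nu_{K'}(U_s).
\]
Cover $U_s$ by finitely many sets $aC$. Since $w$ is a nondecreasing function of $F$, we have $w(y)F(a^{-1}y)\leq(wF)(y)+(wF)(a^{-1}y)$. So each $aC$ contributes at most $2W$, which proves (1).

For (2), take $K^*=K\cap h^{-1}Kh$. Then $F(h\omega)\geq\widehat{f^*}(\omega)/[K:K^*]$, and ($*$) gives $\E(F/\widehat{f^*})\leq1$. Since $1-t^\ep\leq\ep/t$ for $t>0$,
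\[
\E\Big(1-\frac{w(h\omega)}{w(\omega)}\Big)_+\leq\ep\,\E\frac{F(\omega)}{F(h\omega)}\leq\ep\,[K:K^*].
\]
The functions $w(h\omega)$ and $w(\omega)$ have the same $\bbP_0$-integral, so (2) follows.
\end{proof}

We will also need a second typical point. Let $J\subset K'$ be open and take $K^*=K_p\times J$. Given $\omega=g\bH(\Q)$, choose $\gamma$ with probability $f^*(g\gamma)/F_J(\omega)$. Then write
\begin{equation}\label{eqSecond}
g\gamma\bH(\Q)=k'\omega',\qquad k'\in K^*,\quad\omega'\in\Omega .
\end{equation}
Such decompositions form one orbit of the compact group $K^*\cap\bH(\A^S)$, and we pick one uniformly. Let $\kappa\in K_p$ be the $p$-component of $k'$.

\begin{lem}\label{lemSecond}
The point $\omega'$ has law $\bbP$, and $m_J(\omega')=(\kappa^{-1})_*m_J(\omega)$. Given $\omega$, the point $\kappa o=g_p\gamma o$ has law $m_J(\omega)|_C$.
\end{lem}

\begin{proof}
Let $k\in K^*$ be uniform and independent of the other choices. By ($*$), the point $kk'\omega'$ is obtained by resampling $k\omega$ from its conditional law given $y$. So the two have the same law. As $\bbP$ is invariant under $K^*\cap\bH(\A^S)$, it follows that $\omega'$ has law $\bbP$. The other claims follow from \eqref{eqNu} and the definitions.
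\end{proof}

\subsection{An entropy argument}
There are infinitely many primes $q\notin S\cup\{p\}$ at which $\bH$ splits. For each of them, let $\Sigma_q\subset H_q^+$ be the set given by Theorem \ref{thmTau} for $\bN=\bM=\bH$. Fix $s$, write $U:=U_s$, and let $\lambda_J$ be the probability measure $\nu_J|_U/\nu_J(U)$.

\begin{lem}\label{lemEntropy}
For every $\delta>0$ there is a finite list of pairs $(J,q)$, with $J\subset K'$ an open subgroup and $q$ as above, that has the following property. For any $f,\Lambda,\ep$, some pair on the list satisfies
\[
\E\norm{\lambda_{J\cap hJh^{-1}}-\lambda_J}_s\leq\delta\qquad\text{for all }h\in\Sigma_q .
\]
\end{lem}

\begin{proof}
\textit{Step 1, the list.}\\
Put $\eta:=\delta^2/(2c_s)$ and take $R$ from Lemma \ref{lemTest}. Choose $N$ with $2(1+R)/N\leq\eta^2$, and choose distinct primes $q_1,\dots,q_N$ as above. For each $i$ choose open normal subgroups $K_{q_i}=K_{i,0}\supset K_{i,1}\supset\cdots$ of $K_{q_i}$ such that
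\[
K_{i,k+1}\subset hK_{i,k}h^{-1}\qquad(h\in\Sigma_{q_i}).
\]
Then choose positive integers $M_1,\dots,M_N$ in turn, with
\[
M_i\geq N\sum_{j<i}\log[K_{q_j}:K_{j,M_j}].
\]
For $\mathbf k=(k_1,\dots,k_N)$, let $J_{\mathbf k}$ be $K'$ with each $K_{q_i}$ replaced by $K_{i,k_i}$. The list consists of the pairs $(J_{\mathbf k},q_i)$ with $0\leq k_j<M_j$ for all $j$.

\smallskip
\textit{Step 2, choosing the pair.}\\
Pick $y=g\bG(\Q)$ with law $W^{-1}wF\,dy$. Then pick $\gamma$ with probability proportional to $f_S(g_S\gamma)1_U(g_p\gamma o)1_{K'o}(g'\gamma o)$, and put $z:=g_p\gamma o$. Let $\scrF_{\mathbf k}$ record $y$ and the $J_{\mathbf k}$-orbit of $g'\gamma o$. Let $D_i$ be the $K_{i,k_i+1}$-orbit of $g_{q_i}\gamma o$, and put $D_{<i}:=(D_1,\dots,D_{i-1})$. Thus $\scrF_{\mathbf k}$ and $D_i$ together generate $\scrF_{\mathbf k+\mathbf e_i}$.

Write $\mathsf H$ for Shannon entropy and $\mathsf I$ for mutual information. We have
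\[
\mathsf I(D_i;D_{<i}\mid\scrF_{\mathbf k})=\mathsf H(D_{<i}\mid\scrF_{\mathbf k})-\mathsf H(D_{<i}\mid\scrF_{\mathbf k+\mathbf e_i}).
\]
The variable $D_{<i}$ does not depend on $k_i$. So the sum over $k_i<M_i$ telescopes, and it is at most $\mathsf H(D_{<i})\leq M_i/N$. Averaging over $\mathbf k$, we find one $\mathbf k$ with
\[
\sum_i\mathsf I(D_i;D_{<i}\mid\scrF_{\mathbf k})\leq1 .
\]

Let $\lambda$ be the conditional law of $z$ given $\scrF_{\mathbf k}$. Let $E_1,\dots,E_R$ be its test sets, and put $Y:=(1_{E_j}(z))_{j\leq R}$. By the chain rule,
\[
\sum_i\mathsf I(D_i;Y\mid\scrF_{\mathbf k})\leq\sum_i\mathsf I(D_i;D_{<i}\mid\scrF_{\mathbf k})+\sum_i\mathsf I(D_i;Y\mid\scrF_{\mathbf k},D_{<i})\leq1+\mathsf H(Y).
\]
As $\mathsf H(Y)\leq R$, some $i$ has $\mathsf I(D_i;Y\mid\scrF_{\mathbf k})\leq\eta^2/2$. Let $\lambda'$ be the conditional law of $z$ given $\scrF_{\mathbf k+\mathbf e_i}$. By Pinsker's inequality, the mean of $\max_j|\lambda'(E_j)-\lambda(E_j)|$ is at most $\eta/2$. By Lemma \ref{lemTest}, the mean of $\norm{\lambda'-\lambda}_s$ is at most $2\eta$.

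\smallskip
\textit{Step 3, returning to $\Omega$.}\\
Put $J:=J_{\mathbf k}$, $J':=J_{\mathbf k+\mathbf e_i}$ and $q:=q_i$. Both groups are normal in $K'$. So if $g'\gamma o=j^{-1}o$ with $j\in K'$, then $\lambda=\lambda_J(jy)$ and $\lambda'=\lambda_{J'}(jy)$. The conclusion of Step 2 therefore reads
\begin{equation}\label{eqPinned}
\int_{\{F>0\}}\frac{w}{m_{K'}(U)}\,\norm{\nu_{J'}-\nu_{J'}(U)\lambda_J}_s\,dy\leq2\eta W,
\end{equation}
where the integrand is zero when $\nu_J(U)=0$.

Let $h\in\Sigma_q$ and $J'':=J\cap hJh^{-1}$, so that $J'\subset J''\subset J$. The measure $\nu_{J''}$ is the $J''$-average of $\nu_{J'}$, while $\lambda_J$ and $w/m_{K'}(U)$ are $J''$-invariant. By convexity, \eqref{eqPinned} holds with $J''$ in place of $J'$. Since $F_{J''}\leq\nu_{J''}(U)$, we get from ($*$) that
\[
\E\,\frac{\norm{\lambda_{J''}-\lambda_J}_s}{m_{K'}(U)}\leq2\eta .
\]
The numerator is at most $1$. So the Cauchy--Schwarz inequality and Lemma \ref{lemBasic}(1) give $\E\norm{\lambda_{J''}-\lambda_J}_s\leq(2\eta c_s)^{1/2}=\delta$.
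\end{proof}

\subsection{Transfer to the prime $p$}

\begin{prop}\label{propInv}
For all $s$ and $\delta>0$ there are $\ep_0>0$ and a finite list of open subgroups $J\subset K'$ with the following property. For any $f,\Lambda$ and any $\ep\leq\ep_0$, some $J$ on the list satisfies
\[
\E\norm{\lambda_J(h\omega)-\lambda_J(\omega)}_s\leq\delta\qquad\text{for all }h\in H_p^+ .
\]
\end{prop}

\begin{proof}
Take $R$ from Lemma \ref{lemTest} with $\eta=\delta/8$, and choose $\delta_1>0$ with $4R\sqrt{3\delta_1}\leq\delta/8$. Let $(J,q)$ be given by Lemma \ref{lemEntropy} for $\delta_1$. The prime $q$ lies in a fixed finite set, so constants may depend on it.

Let $\scrA$ be the $\sigma$-algebra of subsets of $\Omega\cong(G_S/H_S)\times[\bH]$ that are invariant under $\bH(\A)^+$ acting on the second factor. Theorem \ref{thmTau}, applied on each fibre, gives
\begin{equation}\label{eqGapOmega}
\norm{u-\E_0(u\mid\scrA)}_2\leq2\sup_{h\in\Sigma_q}\norm{hu-u}_2
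\end{equation}
in $L^2(\bbP_0)$, where $\E_0$ refers to $\bbP_0$. The same inequality holds for any measure that has an $\scrA$-measurable density with respect to $\bbP_0$.

First take $u=(d\bbP/d\bbP_0)^{1/2}$. By Lemma \ref{lemBasic}(2), the right side of \eqref{eqGapOmega} is $O(\sqrt\ep)$. So $\bbP$ is within $O(\sqrt\ep)$, in total variation, of the probability measure $\bbP_1$ proportional to $\E_0(u\mid\scrA)^2\bbP_0$. This measure is invariant under both $H_p^+$ and $H_q^+$. Let $\E_1$ be its expectation.

For $h\in\Sigma_q$, \eqref{eqNu} gives $\lambda_{J\cap hJh^{-1}}(h\omega)=\lambda_{J\cap h^{-1}Jh}(\omega)$. Apply Lemma \ref{lemEntropy} to $h$ and to $h^{-1}$. For small $\ep$ we obtain
\[
\E_1\norm{\lambda_J(h\omega)-\lambda_J(\omega)}_s\leq2\delta_1+O(\sqrt\ep)\leq3\delta_1\qquad(h\in\Sigma_q).
\]

Now let $\bar\lambda:=\E_0(\lambda_J\mid\scrA)$, and let $E_1,\dots,E_R$ be its test sets. They are $\scrA$-measurable. Hence the function $u_j:=\lambda_J(E_j)$ has conditional expectation $\bar\lambda(E_j)$, and $\E_1|hu_j-u_j|^2\leq3\delta_1$ for $h\in\Sigma_q$. By \eqref{eqGapOmega} for $\bbP_1$ and Lemma \ref{lemTest},
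\[
\E_1\norm{\lambda_J-\bar\lambda}_s\leq\delta/8+4R\sqrt{3\delta_1}\leq\delta/4 .
\]
For $h\in H_p^+$ we have $\bar\lambda(h\omega)=\bar\lambda(\omega)$, and so $\E_1\norm{\lambda_J(h\omega)-\lambda_J(\omega)}_s\leq\delta/2$. Replacing $\bbP_1$ by $\bbP$ costs $O(\sqrt\ep)$.
\end{proof}

We restate this in terms of $m:=m_J(\omega)$. For $h\in H_p^+$, \eqref{eqNu} shows that on $U$
\[
h_*m-\frac{m(h^{-1}U)}{m(U)}\,m=m(h^{-1}U)\big(\lambda_J(h\omega)-\lambda_J(\omega)\big).
\]
Evaluating on $C$ compares the scalar on the left with $m(h^{-1}C)$. It follows that
\begin{equation}\label{eqConvert}
\norm{h_*m-m(h^{-1}C)\,m}_s\leq2\,m(U)\,m(h^{-1}U)\norm{\lambda_J(h\omega)-\lambda_J(\omega)}_s .
\end{equation}

\section{Conclusion of the proof}\label{secEnd}

Suppose that Proposition \ref{propKey} is false. For each $n$ there are then a standard $f$ and an exponent $r=1+\ep$, with $0<\ep\leq1/n$, for which the inequality fails with $c=n$. In particular $0<\int f<\infty$. By monotone convergence we can choose $\Lambda$ so that
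\begin{equation}\label{eqFail}
W>n\Big(\Big(\int f\Big)^r+\sum_{\bL\in\scrI\setminus\{\bG\}}I_{\bL}\Big).
\end{equation}
All the objects of Section \ref{secPrimes} now depend on $n$, and limits are taken as $n\to\infty$.

\smallskip
\textit{Step 1, two typical stabilizers generate $\bG$.}\\
For $y=g\bG(\Q)$, let $\Phi(y)$ be the supremum of $\Phi_{\bL}(g\beta)$ over $\bL\in\scrI\setminus\{\bG\}$ and $\beta\in\bG(\Q)/\bL(\Q)$. Then $\Phi\leq F$. Since $r\leq2$ and $wF\leq F^r$, we get from ($*$) and \eqref{eqFail} that
\begin{equation}\label{eqSmall}
\E\,(\Phi/F)^2\leq W^{-1}\int\Phi^r\leq1/n .
\end{equation}

Call $\gamma\in\bG(\Q)/\bH(\Q)$ \emph{degenerate} if $\bH$ and $\gamma\bH\gamma^{-1}$ generate a proper subgroup $\bL$ of $\bG$. In that case both $\bL$ and $\bL':=\gamma^{-1}\bL\gamma$ belong to $\scrI$. For given $\bL$ and $\bL'$, the rational elements that conjugate $\bL'$ to $\bL$ lie in finitely many cosets $\beta\bL'(\Q)$, because $\bL'$ has finite index in its normalizer. So the degenerate $\gamma$ are covered by a fixed number $N_0$ of such cosets.

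Consider the random $\gamma$ of \eqref{eqSecond}. Given $\omega$, it is degenerate with probability at most
\[
\frac{N_0}{|J|}\cdot\frac{\Phi}{F}\cdot\frac{F}{F_J}.
\]
By ($*$) we have $\E(F/F_J)\leq1$. Together with \eqref{eqSmall}, this shows that for each fixed $J$ the probability that $\gamma$ is degenerate tends to zero. If $\gamma$ is not degenerate, then $\bH$ and $\kappa\bH\kappa^{-1}$ generate $\bG$, because $\kappa o=g_p\gamma o$ with $g_p\in H_p$.

\smallskip
\textit{Step 2, choosing the level.}\\
For each $s$ apply Proposition \ref{propInv} with a small $\delta=\delta_s$. By \eqref{eqConvert} and Lemma \ref{lemBasic}(1), we can take $\delta_s$ so small that the resulting $m=m_J(\omega)$ satisfies
\[
\bbP\big(\norm{h_*m-m(h^{-1}C)\,m}_s>1/s\big)\leq1/s\qquad(h\in H_p^+\cap G(s)).
\]
This applies for all large $n$, with $J$ in a finite list that depends only on $s$. Let $s$ tend to infinity slowly with $n$. We obtain groups $J=J_n$ such that
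\begin{itemize}
\item $\norm{h_*m-m(h^{-1}C)\,m}_s\to0$ in probability, for every $s$ and every $h\in H_p^+$;
\item $\bH$ and $\kappa\bH\kappa^{-1}$ generate $\bG$ with probability tending to one.
\end{itemize}
By Lemma \ref{lemSecond}, the first property holds for $(\kappa^{-1})_*m$ as well.

\smallskip
\textit{Step 3, $m(gC)\to1$ in probability for every $g\in G_p^+$.}\\
Otherwise there is $\delta>0$ such that, along a subsequence, $|m(gC)-1|>\delta$ with probability greater than $\delta$. We discard three events.

The first is that $m(U_s)>2^{s+2}c_s/\delta$ for some $s\geq1$. By Lemma \ref{lemBasic}(1) it has probability at most $\delta/4$.

The second is that $(m,\kappa)$ violates condition (c) of Proposition \ref{propLocal} with $\eta:=\delta/(4|\scrL|^2)$. If a real random variable $\xi$ has distribution function $F_\xi$, then $F_\xi(\xi)<\eta$ with probability at most $\eta$. We apply this to $\xi=|\pi_{\bL'}(\kappa o)-e_{\bL}|$, conditionally on $\omega$, using Lemma \ref{lemSecond}. So the second event also has probability at most $\delta/4$.

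The third has probability $o(1)$. By Step 2 and the countability of $H_0$, we can choose it so that outside it (b) holds and each of the limits required in (a) holds uniformly.

For every large $n$ in the subsequence, some outcome $(m_n,\kappa_n)$ avoids the three events and has $|m_n(gC)-1|>\delta$. This contradicts Proposition \ref{propLocal}.

\smallskip
\textit{Step 4, the spectral gap for $\bG$.}\\
Fix $g\in G_p^+$. As $k$ runs over $K_p$, there are finitely many sets $k^{-1}gC=(k^{-1}gk)C$, and $k^{-1}gk\in G_p^+$. By Step 3 and ($*$),
\[
\int w(y)\big(F_J(y)-F_J(g^{-1}y)\big)_+\,dy=o(W).
\]
Averaging over $K'$ and using convexity, we get the same bound with $F$ in place of $F_J$.

Put $\psi(t):=t\min(t,\Lambda)^\ep$, so that $wF=\psi(F)$. For $0\leq t'\leq t$ we have $\psi(t)-\psi(t')\leq2\min(t,\Lambda)^\ep(t-t')$. Hence
\[
\int\big((wF)(y)-(wF)(g^{-1}y)\big)_+\,dy=o(W).
\]
The two functions have the same integral, so their distance in $L^1$ is $o(W)$. Thus $u:=(wF)^{1/2}$ satisfies
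\[
\norm u_2^2=W,\qquad\norm{gu-u}_2^2=o(W).
\]

Since $u$ is $K_p$-invariant, this is uniform for $g$ in a compact subset of $G_p^+$. By \eqref{eqGap} for $\bN=\bM=\bG$ at $p$, we get $\norm{u^+}_2^2=(1-o(1))W$.

On the other hand, $u^+$ is invariant under the open subgroup $\bG(\A)^+K$. This subgroup has finitely many orbits on $[\bG]$, because class numbers and the indices $[G_v:G_v^+]$ are finite. Therefore
\[
\norm{u^+}_2\ll\int u\leq\int F^{r/2}\leq\Big(\int f\Big)^{r/2}.
\]
So $W\ll(\int f)^r$, which contradicts \eqref{eqFail} for large $n$.

This proves Proposition \ref{propKey}. By Section \ref{secCount}, Theorems \ref{thmMoment}, \ref{thmMain} and \ref{thmFocus} and Corollary \ref{coroMax} follow. \qed

\end{document}
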